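# The critical order for $L^p$-bounds of pseudo-differential operators on graded Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every graded Lie group $G$ we find the critical order for the boundedness of operators with symbols in $S^{-m}_{\rho,\delta}(G\times\widehat G)$ on all $L^p$ spaces, from $H^1$ to $L^1$, and from $L^\infty$ to $BMO$. It equals $(1-\rho)Q_*/2$, where $Q_*$ is determined by the coadjoint action. This number lies between the topological and the homogeneous dimension, and can differ from both. We compute it for several families of groups. We also show that, for fixed $p$, the critical order need not be proportional to $|1/p-1/2|$.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Wave packets on graded Lie groups. 4. Estimates for pseudo-differential operators. 5. Examples and a further application.

## 1. Introduction

How fast must a symbol decay for its operator to be bounded on $L^p$? On $\mathbb R^n$, Fefferman [Fe] showed that the order $-n(1-\rho)|1/p-1/2|$ suffices for symbols of type $(\rho,\delta)$. The oscillating multipliers of Hirschman and Wainger show that this is optimal. The core of the theorem is the $L^\infty$-$BMO$ estimate at order $-n(1-\rho)/2$.

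Graded Lie groups are the local models for sub-Laplacians and many other hypoelliptic operators. Fischer and Ruzhansky [FR] constructed Hörmander classes on them, for which Cardona, Delgado and Ruzhansky obtained the following result.

**Theorem 1.1** ([CDR]). *Let $G$ be graded, of homogeneous dimension $Q$, and let $0\le\delta\le\rho\le1$, $\delta\ne1$. Operators with symbols in $S^{-m}_{\rho,\delta}(G\times\widehat G)$ map $L^\infty$ to $BMO$ and $H^1$ to $L^1$ if $m=Q(1-\rho)/2$. They are bounded on $L^p$, $1<p<\infty$, if $m\ge Q(1-\rho)|1/p-1/2|$.*

The sharpness asserted in [CDR] rests on the case $G=\mathbb R^n$, which leaves open the correct order on a given non-abelian group. We determine that order for all graded groups.

Write $x\cdot\xi=\mathrm{Ad}^*_x\xi$, and let $\xi_j$ be the coordinates of $\xi\in\mathfrak g^*$ dual to a basis of $\mathfrak g$ with weights $\nu_j$. For $R\ge1$ put
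$$\|\xi\|_R^2=\sum_jR^{-2\nu_j}|\xi_j|^2,\qquad \Gamma_R=\{(x,\xi)\in G\times\mathfrak g^*:\ |x|\le1,\ \|\xi\|_R\le1,\ \|x\cdot\xi\|_R\le1\}.$$
Let $\mathcal N(R)$ be the infimum of $\|W\|_{L^1(G)}\|w\|_{L^1(\mathfrak g^*)}$ over all $W,w\ge0$ such that
$$W(x)\big(w(\xi)+w(x\cdot\xi)\big)\ge1\quad\text{on }\Gamma_R .$$
We define
$$Q_*=Q_*(G)=\limsup_{R\to\infty}\frac{\log\mathcal N(R)}{\log R}.$$

Any choice of $W,w$ bounds $Q_*$ from above. For lower bounds, let $\Omega\subset\Gamma_R$ be invariant under $\iota(x,\xi)=(x^{-1},x\cdot\xi)$, with fibres $\Omega_x\subset\mathfrak g^*$ and $\Omega^\xi\subset G$. The map $\iota$ preserves measure, so the Cauchy–Schwarz inequality gives
$$|\Omega|^2\le2\,\mathcal N(R)\,\sup_x|\Omega_x|\,\sup_\xi|\Omega^\xi|.\tag{1.1}$$
Constant weights give $Q_*\le Q$. Applying (1.1) to the points of $\Gamma_R$ with $|\xi|,|x\cdot\xi|\le R$ gives $Q_*\ge n=\dim G$.

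**Theorem 1.2.** *Let $G$ be any graded Lie group, let $0\le\delta\le\rho<1$, and let $m\ge0$.*

* *(a) If $m>(1-\rho)Q_*/2$, every operator with symbol in $S^{-m}_{\rho,\delta}(G\times\widehat G)$ is bounded on $L^p(G)$ for all $1\le p\le\infty$. In particular it maps $H^1$ to $L^1$ and $L^\infty$ to $BMO$.*
* *(b) If $m<(1-\rho)Q_*/2$, there is a left-invariant operator with symbol in $S^{-m}_{\rho,0}$ that is unbounded from $H^1$ to $L^1$, from $L^\infty$ to $BMO$, and on $L^p$ for all $p$ near $1$ or $\infty$.*
* *(c) For $1\le p\le\infty$, the infimum of those $m$ for which the whole class is bounded on $L^p$ is $(1-\rho)\gamma(p)$. Here $\gamma(p)$ does not depend on $\rho$ or $\delta$, and*
$$Q\Big|\frac1p-\frac12\Big|-\frac{Q-Q_*}2\ \le\ \gamma(p)\ \le\ Q_*\Big|\frac1p-\frac12\Big| .$$

**Theorem 1.3.**

* *(a) On the standard filiform group of step $s\ge3$, $Q_*=Q-2$.*
* *(b) On the free group of step three with $r\ge5$ generators, $Q_*=Q-r$.*
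* *(c) On the free group of step two with four generators, $(n,Q_*,Q)=(10,15,16)$, and*
$$\gamma(p)=16\Big(\frac1p-\frac12\Big)-\frac12\qquad\text{for }1\le p\le\frac32 .$$

Some comments are in order.

* Theorem 1.2 replaces $Q$ by $Q_*$ in Theorem 1.1, apart from the borderline value of $m$. It also shows that no smaller number can replace $Q$. For the Engel group, $(n,Q_*,Q)=(4,5,7)$.
* Both bounds in Theorem 1.2(c) are attained. By Theorem 1.3(c), no formula of Fefferman's linear type holds on all graded groups. The exponent $3/2$ there comes from Fourier restriction to a cone.
* We do not decide boundedness at the critical order itself. For general $G$ and $1<p<\infty$ we obtain only the two bounds in (c).

The closest earlier results below $Q$ concern spectral multipliers of sub-Laplacians. These include the work of Müller–Stein [MS] and Hebisch [He] on Heisenberg and related groups, Martini–Müller [MM] on two-step groups, and Han–Yang [HY] on the Engel group. Our upper bound can be viewed as an optimal form, for general symbols, of the weighted Plancherel method used in that subject.

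Several other ideas enter the proof. Our wave packets use a quantitative version of Vergne's polarisations and Pukanszky's condition [CG], in the spirit of Howe [Ho] and Nelson–Venkatesh [NV]. We locate them by homological steepest descent (compare [Ph]), which produces complex phase-space points. We return to real points by extending the Jacobian argument of Katz and Rogers [KR]. The counterexamples are Gaussian random kernels.

Section 2 contains notation and two lemmas on polynomial maps. Section 3 constructs the wave packets. Theorem 1.2 is proved in Section 4. Section 5 proves Theorem 1.3 and gives an application to Fourier integral operators.

## 2. Preliminaries

### 2.1. Graded Lie groups and symbols

We identify $G$ with $\mathfrak g$ by the exponential map. Fix a basis $X_1,\dots,X_n$ with integer weights $\nu_1\ge\dots\ge\nu_n\ge1$ for the dilations $D_r$. The spaces $\mathfrak g_l=\mathrm{span}(X_1,\dots,X_l)$ satisfy $[\mathfrak g,\mathfrak g_l]\subset\mathfrak g_{l-1}$. We write $|\cdot|$ for Euclidean norms, also on complexifications, and for Lebesgue measure. Put $U_j=R^{-\nu_j}X_j$, $f_R=R^Qf\circ D_R$ and $k^*(x)=\overline{k(x^{-1})}$.

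Let $\|k\|_{(p)}$ be the norm of $f\mapsto f*k$ on $L^p$. Then $\|k\|_{(1)}=\|k\|_1$ and $\|k^*\|_{(p)}=\|k\|_{(p')}$. The norm $\|k\|_{(2)}$ is also that of left convolution. Test functions belong to the Fourier algebra of $G$. Hence, for some fixed $M$, for $\chi\in C_c^\infty$, and for $k$ supported in a fixed ball,
$$\|\chi k\|_{(2)}\lesssim\|k\|_{(2)},\qquad \|k\|_{H^{-M}}\lesssim\|k\|_{(2)}.\tag{2.1}$$

Let $\mathcal R$ be a positive Rockland operator of degree $\nu$, and put $[\alpha]=\sum\nu_j\alpha_j$. A symbol $\sigma(x,\pi)=\widehat{k_x}(\pi)$ defines the operator $Af(x)=f*k_x(x)$. The difference operator $\Delta^\alpha$ multiplies $k_x(y)$ by $y^\alpha$, up to sign. As in [FR, CDR], $\sigma\in S^m_{\rho,\delta}$ means that for all $\alpha,\beta$ and **all** $s\in\mathbb R$,
$$\sup_{x,\pi}\big\|\pi(1+\mathcal R)^{\frac{\rho[\alpha]-\delta[\beta]-m-s}{\nu}}\,X_x^\beta\Delta^\alpha\sigma(x,\pi)\,\pi(1+\mathcal R)^{\frac s\nu}\big\|<\infty .$$

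The reduction to $s=0$ recalled in [CDR, §4.1] must not be used here. For example, on the Heisenberg group the symbol $\pi(y)$, with $y$ non-central, satisfies the conditions with $s=m=\rho=0$. It does not satisfy them for all $s$, because right translation by $y$ is unbounded on the first-order Sobolev space.

We use the following facts from [FR, Chapters 4 and 5] and [FS].

* Multiplication of symbols is continuous from $S^m_{\rho,\delta}\times S^{m'}_{\rho,\delta}$ to $S^{m+m'}_{\rho,\delta}$.
* The map $F\mapsto F(\pi(\mathcal R))$ is continuous from symbols of order $m/\nu$ on $[0,\infty)$ to $S^m_{1,0}$. If $F$ has compact support, the kernel of $F(\mathcal R)$ is Schwartz.
* The kernel of $(1+\mathcal R)^{-s/\nu}$ is in $L^2$ for $s>Q/2$.
* If all moments of $\phi\in\mathcal S(G)$ vanish, then $\pi(\mathcal R)^s\widehat\phi(\pi)$ and $\widehat\phi(\pi)\pi(\mathcal R)^s$ are uniformly bounded for every real $s$.

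From Section 3.2 on, $L=R^\epsilon$, where $\epsilon>0$ is small and $R$ is large. Exponents denoted by $C$ never depend on $\epsilon$. We write $A\lessapprox B$ for $A\lesssim L^CB$. A quantity is *negligible* if it is $O(R^{-N})$ for every $N$.

### 2.2. Semialgebraic sets

The complexity of a semialgebraic set bounds the number and degrees of its defining polynomials, but not their coefficients. The following facts hold with constants depending only on complexity and dimension [BCR, YC].

**(S1)** Quantifier elimination, selection and triangulation preserve bounded complexity. Semialgebraic maps are $C^1$ off a null set. Stokes' formula holds for compact semialgebraic chains [Pa].

**(S2)** The number of connected components is bounded. A $k$-dimensional set in a ball of radius $r$ has $k$-volume $O(r^k)$. Consequently:

* $\int_Z|\det DF|\lesssim|F(Z)|$ for semialgebraic $F:Z\subset\mathbb R^n\to\mathbb R^n$.
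* The image of a ball of radius $r$ under a polynomial map $F:\mathbb R^N\to\mathbb R^n$ has measure at most a constant times $r^n$ times the supremum of the $n\times n$ minors of $DF$. To see this, integrate over a semialgebraic section of $F$.

**(S3)** A subset of the unit ball of measure at least $\epsilon_0$ contains a ball of radius $\gtrsim\epsilon_0$.

Volume is not a semialgebraic function of parameters, so we use a substitute. For $Z\subset\mathbb R$ let $|Z|_*=|Z|$. In higher dimensions define inductively, using slices $Z_t$,
$$|Z|_*=\sup_{\lambda>0}\lambda\,\big|\{t\in\mathbb R:|Z_t|_*>\lambda\}\big|.$$
This is semialgebraic in parameters. Comparing weak and strong $L^1$ norms gives, for $Z\subset[-R,R]^n$ and every $N$,
$$|Z|_*\le|Z|\lesssim_N(\log R)^n\big(|Z|_*+R^{-N}\big).\tag{2.2}$$

### 2.3. Two lemmas on polynomial maps

**Lemma 2.1.** *Let $\Phi$ be a real polynomial on $\mathbb R^N$ of degree at most $d$. Suppose that $|\nabla\Phi(z)|\ge\lambda\ge1$ for all complex $z$ with $|z|\le3$. Then, for $f\in C_c^\infty(\{|t|<1\})$ and every $M$,*
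$$\Big|\int e^{i\Phi}f\Big|\le C_{N,d,M}\,\lambda^{-M}\|f\|_{C^{M+1}}.$$

*Proof.* Normalise $\|f\|_{C^{M+1}}=1$ and put $\tilde f(z)=\sum_{|\alpha|\le M}\partial^\alpha f(\mathrm{Re}\,z)(i\,\mathrm{Im}\,z)^\alpha/\alpha!$. Then $|\bar\partial\tilde f|\lesssim|\mathrm{Im}\,z|^M$. Let
$$Z=\{|z|\le3,\ \mathrm{Im}\,\Phi\ge\lambda|\mathrm{Im}\,z|\},\qquad Z_0=Z\cap\big(\{\mathrm{Im}\,\Phi\ge\lambda\}\cup\{|\mathrm{Re}\,z|\ge1\}\big).$$

Flow the real ball $\mathbb B=\{|t|\le2\}$ for unit time along $i\overline{\nabla\Phi}/|\nabla\Phi|$. The function $\mathrm{Im}\,\Phi$ increases at rate at least $\lambda$. So $\mathbb B$ stays in $Z$ and ends in $Z_0$, while $\partial\mathbb B$ stays in $Z_0$. Thus $\mathbb B$ is zero in $H_N(Z,Z_0)$.

Triangulate $Z$ compatibly with $Z_0$ and $\mathbb B$. Only finitely many simplicial complexes occur. Hence $\mathbb B=\partial c+c_0$ for simplicial chains $c$ in $Z$ and $c_0$ in $Z_0$ with bounded coefficients. By (S2) these chains have bounded volume. Stokes' formula gives
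$$\int e^{i\Phi}f=\int_ce^{i\Phi}\bar\partial\tilde f\wedge dz+\int_{c_0}e^{i\Phi}\tilde f\,dz=O(\lambda^{-M})+O(e^{-\lambda}).\qquad\square$$

**Lemma 2.2.** *Fix $d$ and $\epsilon_0\in(0,1)$. There is $\epsilon_1>0$ such that, to each semialgebraic $Z\subset\mathbb R^n$ of complexity at most $d$, one can attach semialgebraic sets $Z^c\subset\mathbb C^n$ and $Z^+\subset\mathbb R^n$ of bounded complexity with*
$$Z\subset Z^c\cap\mathbb R^n\subset Z^+,\qquad(-Z)^+=-Z^+,\qquad|Z^+|\lesssim|Z|,$$
*and with the following properties.*

*(a) Let $\mathcal P\subset\mathbb R^N$, $N\le d$, be a convex body, and let $F$ be a real polynomial map of degree at most $d$. Suppose $|\mathcal P\cap F^{-1}Z|\ge\epsilon_0|\mathcal P|$. Then $F(w_1+iw_2)\in Z^c$ whenever $w_1,\,w_1+w_2\in\mathcal P$. In particular $F(\mathcal P)\subset Z^+$.*

*(b) Let $M\in GL_n(\mathbb R)$. Suppose that the real $w$ with $|w|\le1/\epsilon_0$ and $\mathrm{dist}(w,M^{-1}Z^c)<\epsilon_1$ form a set of measure at least $\epsilon_0$. Then $M(\{|w|\le1\})\subset Z^+$.*

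*Proof.* Let $Z^c$ consist of the values $P(i)$ of the real polynomial curves $P$ of degree at most $2d$ with $P([-\epsilon_2,\epsilon_2])\subset Z$.

To prove (a), normalise $\mathcal P$ by John's theorem. By (S3), $F^{-1}Z$ contains a ball of radius $\gtrsim1$ with bounded centre $w_0$. If $\epsilon_2$ is small, the curve $P(t)=F(w_0+tw_2+t^2(w_0-w_1))$ has the required properties.

Next, every semialgebraic map $F$ of bounded complexity from a subset of $\mathbb R^n$ to $Z^c$ satisfies
$$\int|\det DF|\lesssim|Z|.\tag{2.3}$$
Indeed, select curves $P_p$ with $P_p(i)=F(p)$. The function $\det D_pP_p(t)$ is a polynomial in $t$ of bounded degree, so
$$|\det DF(p)|\lesssim\int_{-\epsilon_2}^{\epsilon_2}|\det D_pP_p(t)|\,dt.$$
Integrating in $p$ and using (S2) proves (2.3). In particular $|Z^c\cap\mathbb R^n|\lesssim|Z|$.

Let $Z^\#$ be the union of the ellipsoids $M(\{|w|\le1\})$ occurring in the following situation: some real ball $B\subset\{|w|\le1/\epsilon_0\}$ of radius $\epsilon_3$ has all its points at distance less than $\epsilon_1$ from $M^{-1}Z^c$. Put $Z^+=(Z^c\cap\mathbb R^n)\cup Z^\#$. By (S3), property (b) holds for a small $\epsilon_3$ independent of $\epsilon_1$.

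It remains to bound $|Z^\#|$. For $p\in Z^\#$, select $M_p$ and $B_p$. For $w\in B_p$, select $z(p,w)$ with $|z-w|<\epsilon_1$ and $F(p,w):=M_pz\in Z^c$. Put $g=z-M_p^{-1}p$, which is bounded. Since $F=p+M_pg$, the exterior products of the components satisfy
$$dF\wedge dg=J_p(g)\,\det(\partial_wz)\;dp\wedge dw,\qquad J_p(g)=\det\big(I+(\partial_pM_p)g\big).$$
Here $J_p$ is a polynomial of degree at most $n$, and $J_p(0)=1$.

Piecewise monotonicity on lines gives $\int_{B_p}|\partial_w(z-w)|\,dw\lesssim\epsilon_1$. So for small $\epsilon_1$ we have $|\det\partial_wz|\ge1/2$ on nine tenths of $B_p$.

Let $\|J_p\|\ge1$ be the largest modulus of a coefficient of $J_p$. Remez's inequality gives $|J_p(w-M_p^{-1}p)|\gtrsim\|J_p\|$ on nine tenths of $B_p$. Replacing $w$ by $z$ changes this value by $O(\epsilon_1\|J_p\|)$. Therefore $|Z^\#|\lesssim\int|dF\wedge dg|$ for small $\epsilon_1$.

Finally, expand each $dg_j$ into real and imaginary parts. Apply (2.3), in dimension $2n$, to the product of $Z$ with a fixed cube. This gives $\int|dF\wedge dg|\lesssim|Z|$. $\square$

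## 3. Wave packets on graded Lie groups

### 3.1. Quantitative polarisations

For $\zeta\in\mathfrak g^*$ let
$$\mathfrak r_l(\zeta)=\{Y\in\mathfrak g_l:\ |Y|\le1,\ |\zeta([Y,Z])|\le|Z|\ \text{ for all }Z\in\mathfrak g_l\}.$$
This set depends only on $\zeta_1,\dots,\zeta_{l-1}$. Choose $Y_l\in\mathfrak r_l(\zeta)$ with maximal $X_l$-coordinate $v_l$, as a Borel function of those variables. Then $(1+|\zeta|)^{-1}\lesssim v_l\le1$.

Put $v(\zeta)=\prod v_l$. Let $|\cdot|_\zeta$ denote the Euclidean norm in the basis $(Y_l)$, and also its dual norm on $\mathfrak g^*$.

**Lemma 3.1.** *Let $L\ge2$. The covectors $\zeta,\zeta'$ and the point $y$ are real; other elements may be complex.*

*(a) We have $|Y|\lesssim|Y|_\zeta$, and $|Y|_\zeta\lesssim1$ on each $\mathfrak r_l$. Moreover*
$$|[Y,Y']|_\zeta+|\zeta([Y,Y'])|\lesssim|Y|_\zeta|Y'|_\zeta,\qquad v(\zeta)^2\lesssim|\mathfrak r_n(\zeta)|.$$

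*(b) There is a real polynomial map $h_\zeta:\mathfrak g^*\to G$ of bounded degree such that $|\xi-\zeta|_\zeta\le L$ implies $|h_\zeta(\xi)|_\zeta\le L^C$ and $|h_\zeta(\xi)\cdot\xi-\zeta|\le L^C$.*

*(c) If $|g|,\,|g\cdot\zeta-\zeta|\le L$, then $g\in L^C(\mathfrak r_n+i\mathfrak r_n)$. If $|g|,\,|\xi-\zeta|_\zeta,\,|g\cdot\xi-\zeta|_\zeta\le L$, then $|g|_\zeta\le L^C$.*

*(d) If $|y|,\,|y\cdot\zeta-\zeta'|\le L$, then $|\mathrm{Ad}_yY|_{\zeta'}$ and $|Y|_\zeta$ agree up to a factor $L^C$. So do $v(\zeta)$ and $v(\zeta')$.*

*Proof.* (a) Maximality of $v_l$ gives $\mathfrak r_l\subset[-1,1]Y_l+2\mathfrak r_{l-1}$, which proves the norm bound on $\mathfrak r_l$. For $j\le l$ we have $|\zeta([Y_l,Y_j])|\le1$, and the Jacobi identity gives $[Y_l,Y_j]\in C\mathfrak r_j$.

Let $J=(\zeta([X_i,X_j]))$. Then $|\mathfrak r_n|\approx\det(I+J)^{-1}$. In the basis $(Y_l)$ the bilinear form $I+J$ has bounded entries, so $v^2\det(I+J)\lesssim1$.

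For later use, (a) and nilpotency give
$$|h|_\zeta,\ |\xi-\zeta|_\zeta\le L\quad\Longrightarrow\quad|h\cdot\xi-\zeta|_\zeta\le L^C.\tag{3.1}$$

(b) Choose $Z_l\in\mathfrak r_{l-1}$ maximising $\zeta([X_l,Z_l])$, and let $r_l$ be the larger of this maximum and $1$. We first show that $v_l\gtrsim1/r_l$.

The functional $\zeta([X_l/r_l,\cdot])$ on $\mathfrak g_{l-1}$ belongs to the polar of $\mathfrak r_{l-1}$. Hence it equals $\zeta([Y,\cdot])+\eta$, where $Y\in\mathfrak g_{l-1}$ and $|Y|,|\eta|\le1$. For $Y'=X_l/r_l-Y$ we have $\zeta([Y',\cdot])=\eta$ on $\mathfrak g_{l-1}$, and $\zeta([Y',X_l])=r_l\eta(Y)$. If $r_l=1$, then $Y'\in C\mathfrak r_l$. Otherwise $Y'+\eta(Y)Z_l\in C\mathfrak r_l$. In both cases $v_l\gtrsim1/r_l$.

Now suppose that $|\xi-\zeta|_\zeta\le L^C$, and that $\xi-\zeta=O(L^C)$ on $\mathfrak g_{l-1}$. Testing on $Y_l$ gives $|\xi_l-\zeta_l|\le L^Cr_l$. If $r_l=1$, leave $\xi$ unchanged. Otherwise replace it by $\exp(tZ_l)\cdot\xi$, where $t=-(\xi_l-\zeta_l)/r_l$.

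We have $\xi([Z_l,\cdot])=O(L^C)$ on $\mathfrak g_{l-1}$, and $\xi([X_l,Z_l])=r_l+O(L^C)$. So the new $\xi-\zeta$ is $O(L^C)$ on $\mathfrak g_l$. The other induction hypothesis persists by (3.1). The product of these $n$ corrections is $h_\zeta(\xi)$.

(c) For $g=\exp Y$, the operators $\mathrm{Ad}_g^*-I$ and $\mathrm{ad}^*_Y$ differ by a unipotent factor which, with its inverse, has norm at most $L^C$. This proves the first assertion. For the second, apply the first to $h_\zeta(g\cdot\xi)\,g\,h_\zeta(\xi)^{-1}$.

(d) The definition gives $\mathrm{Ad}_y\mathfrak r_l(\zeta)\subset L^C\mathfrak r_l(\zeta')$, and the analogous inclusion for $y^{-1}$. Also $\det\mathrm{Ad}_y=1$. $\square$

### 3.2. A resolution of the identity

Fix a real $\chi\in C_c^\infty(-1,1)$ with $2\pi\|\chi\|_2^2=1$. Put
$$b_l=\int\chi(s)e^{is\zeta(Y_l)}\delta_{\exp sY_l}\,ds,\qquad\beta_\zeta=b_n*\dots*b_1,\qquad d\mathsf m=v(\zeta)\,d\zeta .$$
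In the polynomial coordinates $h=\exp(s_nY_n)\cdots\exp(s_1Y_1)$,
$$\beta_\zeta(h)=v(\zeta)^{-1}\prod_l\chi(s_l)e^{is_l\zeta(Y_l)} .$$

The number $\zeta(Y_l)$ equals $v_l\zeta_l$ plus a function of the preceding coordinates. Integrate successively in $\zeta_n,\dots,\zeta_1$, using the one-dimensional Plancherel theorem for the first formula below. This gives
$$\int\|\beta_\zeta*f\|_2^2\,d\mathsf m=\|f\|_2^2,\qquad\mathsf m\{\zeta:|\xi-\zeta|_\zeta\le r\}\le(2r)^n.\tag{3.2}$$
Thus
$$\mathcal Wf(\zeta',y,\zeta)=\beta_{\zeta'}*f*\beta_\zeta^*(y)$$
defines an isometry from $L^2(G)$ into $L^2(d\mathsf m\,dy\,d\mathsf m)$. For a bounded set $\Sigma$, convolution with $\Pi_\Sigma=\int_\Sigma\beta_\zeta^**\beta_\zeta\,d\mathsf m$ lies between $0$ and $I$.

Large $\zeta$ will not matter. Lemma 3.1(b) with $\xi=0$ gives $|\zeta|\le(2+|\zeta|_\zeta)^C$. Suppose $\varphi$ has support in a fixed ball and $\|\varphi\|_{H^M}\lesssim_MR^{C(M+1)}$ for all $M$. Integrating by parts in the variable $s_l$ for which $|\zeta(Y_l)|$ is largest, we see that
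$$\int_{|\zeta|>R^{C_0}}\|\beta_\zeta*\varphi\|_2^2\,d\mathsf m$$
is negligible for a suitable $C_0$. From now on we restrict to $|\zeta|,|\zeta'|\le R^{C_0}$.

**Lemma 3.2.** *Let $\mathsf g:\mathbb R^N\to G$ be a real polynomial map of bounded degree. Let $f$ be supported in a fixed ball, with $\|f\|_{C^M}\lesssim_MR^CL^M$, and let $\theta\in\mathbb R^N$. Then $\mathcal W\big(\mathsf g_*(e^{i\theta\cdot t}f\,dt)\big)(\zeta',y,\zeta)$ is negligible unless there are complex $t,\xi,h,h'$ such that, with $g=\mathsf g(t)$,*
$$|t|\lesssim1,\qquad y=h'gh^{-1},\qquad|\xi(g^{-1}\partial_j\mathsf g(t))-\theta_j|\lesssim L^2\quad(1\le j\le N),$$
$$|h|_\zeta,\ \ |h'|_{\zeta'},\ \ |\xi-\zeta|_\zeta,\ \ |g\cdot\xi-\zeta'|_{\zeta'}\ \le L^C .$$

*Proof.* The quantity in question is
$$\iint\beta_{\zeta'}(h')\,\overline{\beta_\zeta(h)}\,e^{i\theta\cdot t}f(t)\,dh'\,dt,\qquad h=y^{-1}h'\mathsf g(t).$$
Write $\prod\chi(s_l(h))$ as a Fourier integral in a variable $w$, and truncate smoothly to $|w|\le L$. The error is negligible. With $c_l=\zeta(Y_l(\zeta))$ and $c'_l=\zeta'(Y_l(\zeta'))$, the phase is
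$$c'\cdot s'+\theta\cdot t-(c+w)\cdot s(h),$$
a real polynomial of bounded degree in $(s',t,w/L)$. By Lemma 2.1, the integral is negligible unless the gradient is $O(L^2)$ at a bounded complex point.

At such a point, the $w$-derivatives give $|s(h)|\lesssim L$. Let $\xi$ be the left-trivialised differential of $(c+w)\cdot s$ at $h$. The vectors $h^{-1}\partial_{s_l}h$ are obtained from the $Y_l$ by a unipotent matrix of size at most $L^C$. On these vectors $\xi$ takes the values $c_l+w_l$, while $\zeta$ takes the values $c_l+O(L^C)$ by (3.1). Thus $|\xi-\zeta|_\zeta\le L^C$.

The $s'$-derivatives are $c'_l-(g\cdot\xi)(h'^{-1}\partial_{s'_l}h')$. The same reasoning gives $|g\cdot\xi-\zeta'|_{\zeta'}\le L^C$. The $t$-derivatives give the remaining condition. $\square$

Define $\omega(\zeta)=|\{\xi:\ |\xi|_\zeta\le1,\ \|\xi\|_R\le1\}|$.

**Lemma 3.3.** *If $\varphi$ is supported where $|D_Ru|\lesssim L$ and $|\varphi|\lessapprox R^Q$, then*
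$$\|\beta_\zeta*\varphi\|_2^2\lessapprox\omega(\zeta),\qquad\|\beta_\zeta*\varphi\|_{(2)}^2\lessapprox v(\zeta)\,\omega(\zeta).$$

*Proof.* Simultaneous diagonalisation of two ellipsoids gives
$$|\{u:\ |u|_\zeta,\,|D_Ru|\le L^C\}|\lessapprox R^{-Q}v(\zeta)\,\omega(\zeta).\tag{3.3}$$
For fixed $x$, consider the $u$ that contribute to $\beta_\zeta*\varphi(x)=\int\beta_\zeta(xu^{-1})\varphi(u)\,du$. If $u_1,u_2$ are two of them, then $u_1u_2^{-1}$ lies in a set of the form (3.3). Hence $\|\beta_\zeta*\varphi\|_\infty\lessapprox\omega$. Since $\|\beta_\zeta*\varphi\|_1\lessapprox1$, the first estimate follows.

For the second,
$$\|\beta_\zeta*\varphi\|_{(2)}^2\le\int|\varphi*\varphi^*(u)|\,\|\beta_\zeta*\delta_u*\beta_\zeta^*\|_1\,du .$$
By Lemma 3.2 with $N=0$ and Lemma 3.1(c), the last norm is negligible unless $|u|_\zeta\le L^C$. Now use (3.3). $\square$

### 3.3. Links between wave packets

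Fix $L_1=L^{C_1}$, where $C_1$ is large and depends only on $G$. Let $x$ be real with $|x|\le L$.

A complex covector $\xi_0$ is a *link from $\zeta$ to $\zeta'$ over $x$* if there are complex $u,u'$ such that, with $\xi=u^{-1}\cdot\xi_0$ and $\xi'=u'x\cdot\xi_0$,
$$|D_Ru|,\ |D_Ru'|,\ \|\xi\|_R,\ \|\xi'\|_R,\ |\xi-\zeta|_\zeta,\ |\xi'-\zeta'|_{\zeta'}\ \le L_1 .$$
In that case $x\cdot\xi_0$ is a link from $\zeta'$ to $\zeta$ over $x^{-1}$. Put
$$B(\zeta)=\{\xi\in\mathfrak g^*:\ \|\xi\|_R,\,|\xi-\zeta|_\zeta\le2L_1\}.$$
If a link exists, then $|B(\zeta)|\ge\omega(\zeta)$, as one sees by translating by $\mathrm{Re}\,\xi$. The same holds for $\zeta'$.

Let $\Gamma_R(T)$ be defined like $\Gamma_R$, with all three bounds equal to $T$.

**Lemma 3.4.** *There is $T=L^C$ with the following property. To each linked pair $(\zeta,\zeta')$ one can attach a point $y_0\in G$, a convex body $\mathcal P$, and a real polynomial map of bounded degree*
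$$\Lambda=(\Lambda_0,\Lambda_1):\mathcal P\to\Gamma_R(T).$$
*With $\Lambda_2=\Lambda_0\cdot\Lambda_1$, these satisfy:*

*(a) $\Lambda_1(\mathcal P)\supset B(\zeta)$ and $\Lambda_2(\mathcal P)\supset B(\zeta')$.*

*(b) For each link $\xi_0$ over $x$, there are $w_1,\,w_1+w_2\in\mathcal P$ with $(x,\xi_0)=\Lambda(w_1+iw_2)$. Moreover $|y_0|$, $|y_0\cdot\zeta-\zeta'|$ and $|y_0^{-1}u'xu|_\zeta$ are at most $L^C$.*

*(c) Suppose $|\Omega^\xi|\le c$ for all $\xi$. Fix $\zeta$, and let $\Sigma$ be the set of $\zeta'$ for which $\Lambda$ maps at least half of $\mathcal P$ into $\Omega$. Then*
$$v(\zeta)^2\int_\Sigma\omega(\zeta')\,d\mathsf m(\zeta')\lessapprox c .$$

*Proof.* Given a link, put $g_0=h_{\zeta'}(\xi')\,u'xu\,h_\zeta(\xi)^{-1}$. Lemma 3.1(b) gives $|g_0|,\,|g_0\cdot\zeta-\zeta'|\le L^C$. The same bounds hold for $\bar g_0$.

Write $g_0^{-1}\bar g_0=\exp Y$. Then $\bar Y=-Y$, and $Y\in L^C(\mathfrak r_n+i\mathfrak r_n)$ by Lemma 3.1(c), where $\mathfrak r_n=\mathfrak r_n(\zeta)$. Hence $g_0\exp(Y/2)$ is real and satisfies bounds of the same form as $g_0$.

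Choose, measurably in $(\zeta,\zeta')$, one real $y_0$ satisfying these bounds. For every link, Lemma 3.1(c) now gives $g_0=y_0\exp Y$ with $Y\in L_2(\mathfrak r_n+i\mathfrak r_n)$, for a fixed power $L_2$ of $L$.

Let $\mathcal P$ consist of the real parameters
$$\xi\in B(\zeta),\quad\xi'\in B(\zeta'),\quad Y\in2L_2\mathfrak r_n,\quad|D_Ru|,|D_Ru'|\le2L_1,\quad|\eta|\le L_3 .$$
Define
$$g=h_{\zeta'}(\xi')^{-1}y_0\exp(Y)\,h_\zeta(\xi),\qquad\Lambda=\big(u'^{-1}gu^{-1},\ u\cdot(\xi+\eta)\big).$$
We have $|g\cdot\xi-\xi'|\le L^C$. Choose the power $L_3$ of $L$ so that $|g^{-1}\cdot\xi'-\xi|\le L_3$ always. Then $\Lambda$ takes values in $\Gamma_R(L^C)$.

For (a), take $u=u'=e$, and take $\eta=0$ or $\eta=g^{-1}\cdot\xi'-\xi$. For (b), substitute the complex data of the link, with $\eta=0$. The last estimate in (b) follows from Lemma 3.1(a), (b) and (d).

For (c), note that the ranges of $\xi,u,u',\eta$ do not depend on $\zeta'$. By averaging, we can fix these parameters so that
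$$\int_\Sigma\omega\,d\mathsf m\le2\int_\Sigma\omega(\zeta')\,\mathbb P_{\xi',Y}(g\in F)\,d\mathsf m(\zeta').$$
Here $F$ is a two-sided translate of one fibre of $\Omega$, so $|F|\le c$.

Given $\xi'$, the distribution of $g$ has density at most $1/|\mathfrak r_n|$ and is supported where $|g\cdot\xi-\xi'|\le L^C$. Since $\omega(\zeta')\le|B(\zeta')|$, the right-hand side is at most
$$\frac2{|\mathfrak r_n|}\int_F\int_{|\xi'-g\cdot\xi|\le L^C}\mathsf m\{\zeta':\xi'\in B(\zeta')\}\,d\xi'\,dg\ \lessapprox\ \frac c{|\mathfrak r_n|},$$
by (3.2). Finally, $v(\zeta)^2\lesssim|\mathfrak r_n|$. $\square$

## 4. Estimates for pseudo-differential operators

### 4.1. Reduction to one scale

Let $\gamma(p)$ be the infimum of the $a\ge0$ such that, for all $\phi,\phi'\in\mathcal S(G)$,
$$\|\phi'_R*k*\phi_R\|_{(p)}\le C_{\phi,\phi'}R^a\|k\|_{(2)}\qquad\big(R\ge1,\ k\in C_c^\infty(\{|x|\le1\})\big).\tag{4.1}$$
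By the Banach–Steinhaus theorem, the constant is controlled by Schwartz seminorms of $\phi$ and $\phi'$. By dilation, any fixed ball can replace the unit ball. Duality and interpolation show that $\gamma(p)=\gamma(p')$, that $\gamma$ is convex in $1/p$, and that $\gamma(2)=0$.

In view of (2.1), we may truncate $\phi$ and $\phi'$ smoothly to $|x|\le L$ with negligible error.

Choose $\Phi\in\mathcal S(G)$ with integral one and all other moments zero. The kernel $\kappa=\phi_R'*k*\phi_R$ differs negligibly from $\Phi_{RL}*\kappa$, and is negligible outside a fixed ball. Hence $\|\kappa\|_1\lesssim(RL)^{Q/p'}\|\kappa\|_{(p)}$, up to a negligible error. Therefore
$$\gamma(1)-Q/p'\le\gamma(p)\le2\gamma(1)\,(1/p-1/2),\qquad1\le p\le2.\tag{4.2}$$

**Proposition 4.1.** *Let $0\le\delta\le\rho<1$. If $m>(1-\rho)\gamma(p)$, every operator with symbol in $S^{-m}_{\rho,\delta}$ is bounded on $L^p$. If $0\le m<(1-\rho)\gamma(p)$, some left-invariant operator with symbol in $S^{-m}_{\rho,0}$ is unbounded on $L^p$.*

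*Proof. Sufficiency.* Let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put $\psi_j=\psi(2^{-j\nu}\pi(\mathcal R))$. Decompose $\sigma$ into $\sigma_0=\psi_0\sigma\psi_0$ and
$$\sigma_j=\psi_j\sigma\psi_j-\psi_{j-1}\sigma\psi_{j-1},\qquad j\ge1 .$$
For every real $M$, the symbols $2^{jM}\sigma_j$ form a bounded set in $S^{M-m}_{\rho,\delta}$.

Fix $j$, put $r=2^{-j\rho}$ and $L=2^{j\epsilon}$, and let $k_z$ be the kernel of $\sigma_j(z,\cdot)$. Since $\delta\le\rho$, the facts in Section 2.1 give
$$r^{[\beta]}\|X_z^\beta k_z\|_{(2)}\lesssim2^{-jm},\qquad r^{[\beta]}|X_z^\beta k_z(y)|\lesssim_N2^{Cj}(1+|D_{1/r}y|)^{-N}.$$
Let $k_z^0$ be a smooth truncation of $k_z$ to $|D_{1/(Lr)}y|\le1$. The discarded part and its $z$-derivatives are dominated, uniformly in $z$, by functions with negligible $L^1$ norm.

By spectral localisation, $k_z=\phi_{2^j}*k_z*\phi_{2^j}$ for a fixed Schwartz function $\phi$. Dilating (4.1), we obtain for $a>\gamma(p)$
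$$r^{[\beta]}\|X_z^\beta k_z^0\|_{(p)}\lesssim K_j:=2^{-jm}(2^jLr)^a .$$

For $p<\infty$, Sobolev's inequality on the homogeneous ball $B(x,r)$ gives
$$|f*k_x^0(x)|^p\lesssim r^{-Q}\sum_{|\beta|\le n}r^{p[\beta]}\int_{B(x,r)}|f*X_z^\beta k_z^0(x)|^p\,dz .$$
Integrate in $x$. For fixed $z$, only the values of $f$ in $B(z,CLr)$ contribute. Thus $\|\mathrm{Op}(\sigma_j)\|_{L^p\to L^p}\lesssim L^{Q/p}K_j$. For $p=\infty$ this bound is immediate. The bounds are summable when $m>(1-\rho)a$ and $\epsilon$ is small.

*Necessity.* Suppose all left-invariant operators in the class are bounded on $L^p$. By the closed graph theorem, their norms are controlled by finitely many symbol seminorms.

First let $\phi$ and $\phi'$ have all moments zero. Put $\lambda=R^{1/(1-\rho)}$, and dilate the kernel in (4.1) to
$$\kappa=\phi'_\lambda*k_{\lambda^\rho}*\phi_\lambda .$$
Apply the Leibniz rule to $y^\alpha\kappa$. By (2.1), a monomial of weight $t$ on the middle factor contributes $\lambda^{-\rho t}\|k\|_{(2)}$. On an outer factor it contributes $\lambda^{-t}$. The adjacent power $\pi(1+\mathcal R)^{s/\nu}$ contributes $\lambda^s$, for any real $s$. Hence every $S^{-m}_{\rho,0}$ seminorm of $\widehat\kappa$ is $O(\lambda^m\|k\|_{(2)})$. This proves (4.1) with $a=m/(1-\rho)$.

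For general $\phi$ and $\phi'$, split each into rapidly decreasing pieces whose Euclidean Fourier transforms are supported in strips $|\xi_n-l|\le1$, $l\in\mathbb Z$. For each pair $l,l'$, choose $t\in\{0,4,8\}$ with $|l+t|,|l'+t|\ge2$.

Multiplication by the character $\exp(itR^{\nu_n}x_n)$ of $G$ respects convolution and preserves all the norms $\|\cdot\|_{(p)}$. It turns both pieces into functions with all moments zero. Summing over $l,l'$ gives $\gamma(p)\le m/(1-\rho)$. $\square$

### 4.2. Coverings and the upper estimate

It remains to prove that $2\gamma(1)=Q_*$. We compare both numbers with a third one.

Consider a finite family of pairs $(A_j,S_j)$ of semialgebraic sets, where $A_j=A_j^{-1}\subset G$ and $S_j\subset\mathfrak g^*$. The family *covers* $(x,\xi)$ if, for some $j$, we have $x\in A_j$ and at least one of $\xi$, $x\cdot\xi$ lies in $S_j$. Its *cost* is $\max_j|A_j||S_j|$.

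Call $(a,b)$ *admissible* if, for all large $R$, some family of cost at most $R^a$ covers $\Gamma_R$ except for a set of measure at most $R^b$. The number and complexity of the pairs must be bounded independently of $R$. Call $a$ *admissible* if the exceptional set can be taken empty.

The map $(x,\xi)\mapsto(D_{1/T}x,\xi\circ D_T)$ sends $\Gamma_R(T)$ into $\Gamma_{RT^2}$, and preserves measure and costs. So $\Gamma_R(T)$ may replace $\Gamma_R$, both here and in (1.1), with losses that are powers of $T$.

**Proposition 4.2.** *If $a$ is admissible, then $Q_*\le a$ and $2\gamma(1)\le a$.*

*Proof.* We may assume $|S_j|>0$. The weights
$$W=\sum_j|S_j|1_{A_j},\qquad w=\sum_j|S_j|^{-1}1_{S_j}\tag{4.3}$$
show that $Q_*\le a$.

For the second inequality, take a family of $J$ pairs covering $\Gamma_R(T)$, with cost $\lessapprox R^a$ and with $|S_1|\le\dots\le|S_J|$. Here $T$ is given by Lemma 3.4. Apply Lemma 2.2 with $\epsilon_0=1/(2J)$.

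Let $\|k\|_{(2)}\le1$, and let $\phi,\phi'$ be truncated to $|x|\le L$. Then $\kappa=\phi'_R*k*\phi_R$ is supported in a fixed ball, and
$$\kappa(x)=\langle k,\Psi_x\rangle,\qquad\Psi_x=(\phi'_R)^**\delta_x*\phi_R^* .$$
Apply Lemma 3.2 with $\theta=0$ and $\mathsf g=u'xu$, using $D_Ru/L$ and $D_Ru'/L$ as variables. The conditions on the derivatives say that $\|\xi\|_R$ and $\|g\cdot\xi\|_R$ are at most $L^C$. So $\mathcal W\Psi_x(\zeta',\cdot,\zeta)$ is negligible unless $\zeta$ and $\zeta'$ are linked over $x$.

For such a pair, the family covers $\Lambda(\mathcal P)$. Hence there are $i$ and $q\in\{1,2\}$ such that $\Lambda_0\in A_i$ and $\Lambda_q\in S_i$ on a proportion at least $\epsilon_0$ of $\mathcal P$. Lemmas 2.2(a) and 3.4 give
$$x\in A_i^+,\qquad\text{and}\qquad B(\zeta)\subset S_i^+\ \text{ or }\ B(\zeta')\subset S_i^+.\tag{4.4}$$

Let $F_j$ be the set of $x$ for which $j$ is the largest index with $x\in A_j^+$. These sets cover the support of $\kappa$, because each point $(x,0)$ is covered. Put
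$$\Sigma=\Big\{\zeta:\ |\zeta|\le R^{C_0},\ |B(\zeta)|\ge\omega(\zeta),\ B(\zeta)\subset\bigcup_{i\le j}S_i^+\Big\},\qquad\Pi=\Pi_\Sigma .$$

For $x\in F_j$, (4.4) shows that $\mathcal W\Psi_x$ is negligible where both $\zeta$ and $\zeta'$ lie outside $\Sigma$. Thus $(\delta_e-\Pi)*\Psi_x*(\delta_e-\Pi)$ is negligible in $L^2$. Its Sobolev norms are polynomially bounded in $R$, so by interpolation it is also negligible in the space $H^M$ of (2.1). Consequently, on $F_j$ and up to a negligible error,
$$\kappa=\phi'_R*\big(\Pi*k+(\delta_e-\Pi)*k*\Pi\big)*\phi_R .$$

Since $0\le\Pi\le I$, Lemma 3.3 and (3.2) give
$$\|\Pi*\phi_R\|_2^2\le\int_\Sigma\|\beta_\zeta*\phi_R\|_2^2\,d\mathsf m\lessapprox\int_\Sigma|B(\zeta)|\,d\mathsf m\lessapprox|S_j| .$$
The same bound holds for $\|\phi_R'*\Pi\|_2^2$. Therefore
$$\|\kappa\|_{L^1(F_j)}\lessapprox(|A_j||S_j|)^{1/2}\lessapprox R^{a/2},$$
up to a negligible error. Sum over $j$ and let $\epsilon\to0$. $\square$

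### 4.3. Random kernels and the lower estimate

**Proposition 4.3.** *Every $a>\min(Q_*,2\gamma(1))$ is admissible.*

*Proof.* Fix $\eta>0$ and put $a_0=\min(Q_*,2\gamma(1))+\eta$. We prove the following claim.

> If $(a,b)$ is admissible and $a\ge a_0+4\eta$, then $(a+\eta',b-\eta)$ is admissible for every $\eta'>0$.

The claim suffices. The empty family gives the starting value $b=Q+1$, and finitely many steps make $b$ as negative as we wish. Each point of $\Gamma_R$ is the centre of a ball of radius $R^{-\nu_1-1}$ contained in $\Gamma_R(2)$. For very negative $b$, at least half of this ball is covered. By Lemma 2.2(a), the pairs $(A_j^+,S_j^+)$ then cover its centre.

**Step 1: the new pairs.** Take $J$ pairs of cost $\lessapprox R^a$ whose uncovered set $\Omega\subset\Gamma_R(T)$ has measure $\lessapprox R^b$. This set is semialgebraic and $\iota$-invariant. We use Lemma 2.2 with $\epsilon_0$ sufficiently small in terms of $J$ and $G$.

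For $|x|\le1$, put $E_x=\{\xi:\|\xi\|_R,\|x\cdot\xi\|_R\le1\}$. Among the $2n$ vectors $U_j$ and $\mathrm{Ad}_{x^{-1}}U_j$, choose $W_1,\dots,W_n$ whose determinant has the largest modulus $V(x)$. Then $R^{-Q}\le V(x)\lesssim1$ and $V(x^{-1})=V(x)$. By Cramer's rule, the map $\tau_x\xi=(\xi(W_i))_i$ satisfies
$$|\tau_x\xi|\approx\|\xi\|_R+\|x\cdot\xi\|_R,\qquad|E_x|\approx1/V(x).$$
Put $\ell=L^3$ and $M_x=\ell^2\tau_x^{-1}$. The image of the unit ball under $M_x$ contains $E_x$ and lies in $\Gamma_R(T)_x$.

Say that a set $S$ *absorbs* $x$ if $S^+$ contains $E_x$ or $x\cdot E_x$. For each of the boundedly many relevant integer powers $e$ of $L$, define $c=R^{2b-a}/e$ and
$$A_e=\{|x|\le1:\ e\le1/V(x)<Le,\ \text{and no }S_j\text{ with }x\in A_j^+\text{ absorbs }x\},$$
$$S_e=\{\xi:\ |\Omega^\xi|_*>c\},\qquad A'_e=\{x\in A_e:\ S_e\text{ does not absorb }x\}.$$
The sets $A_e$ and $A'_e$ are symmetric.

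For $x\in A_e$, Lemma 2.2(b) shows that most of $M_x(\{|w|\le1\})$ is uncovered. So $|\Omega_x|\gtrsim e$, and $|A_e|\lessapprox R^b/e$. Also $|S_e|\lessapprox R^b/c$. Thus the family consisting of all $(A_j^+,S_j^+)$ and all $(A_e,S_e^+)$ has cost $\lessapprox R^a$.

The part of $\Gamma_R$ that it leaves uncovered lies over $\bigcup_eA'_e$. We will show that
$$e^{1/2}|A'_e|\lessapprox R^{a_0/2}c^{1/2}.\tag{4.5}$$
That part then has measure $\lessapprox\sum_ee|A_e'|\lessapprox R^{b-2\eta}$, which proves the claim for small $\epsilon$.

Put $\Omega'=\{(x,\xi)\in\Omega:\xi\notin S_e\}$. By (2.2), $|(\Omega')^\xi|\lessapprox c$ for all $\xi$.

**Step 2: the case $a_0>Q_*$.** Apply (1.1) to the part of $\Omega'\cap\iota\Omega'$ lying over $A'_e$. By Lemma 2.2(b), its fibres over points of $A'_e$ have measure $\gtrsim e$. They also have measure $\lessapprox e$. Hence $(e|A'_e|)^2\lessapprox R^{a_0}ec$, which is (4.5).

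From now on assume $a_0>2\gamma(1)$.

**Step 3: a random kernel.** Call a linked pair $(\zeta,\zeta')$ *good* if the maps $\Lambda$ attached to $(\zeta,\zeta')$ and to $(\zeta',\zeta)$ each send at least half of their parameter set into $\Omega'$.

Let $\mathcal Q$ consist of the triples $(\zeta',y,\zeta)$ for which $(\zeta,\zeta')$ is good, $|y|\le C$, and $|y_0^{-1}y|_\zeta\le L^C$, with $C$ sufficiently large. For a fixed pair, these $y$ have measure $\lessapprox v(\zeta)$.

Let $k$ be the image under $\mathcal W^*$ of complex Gaussian white noise on $\mathcal Q$. Thus $k$ is the integral of $\beta_{\zeta'}^**\delta_y*\beta_\zeta$ against that noise. It is almost surely smooth and supported in a fixed ball, and
$$\mathbb E\|k\|_2^2\le R^C,\qquad\mathbb E|\langle k,\Psi\rangle|^2=\|\mathcal W\Psi\|_{L^2(\mathcal Q)}^2.\tag{4.6}$$

Fix an even function $f\ge0$ in $C_c^\infty(\{|t|<1\})$ with integral one. Put
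$$f_0(t)=\ell^{2n}f(\ell^2t),\qquad\varphi=(f_0)_R,\qquad\kappa=\varphi*k*\varphi .$$
By (3.2), Lemma 3.3, Lemma 3.1(d) and Lemma 3.4(c),
$$\|\mathbb E\,\kappa^**\kappa\|_{(2)}\le\sup_\zeta\int_{(\zeta',y,\zeta)\in\mathcal Q}\|\beta_{\zeta'}*\varphi\|_{(2)}^2\,dy\,d\mathsf m(\zeta')\lessapprox c .$$
The reversed pairs give the same bound for $\mathbb E\,\kappa*\kappa^*$.

We use the non-commutative Khintchine inequality [LP]. For independent standard Gaussians $g_i$ and $2\le q<\infty$, it states in Schatten norms that
$$\mathbb E\Big\|\sum g_iT_i\Big\|_{S_q}\lesssim_q\Big\|\Big(\sum T_i^*T_i\Big)^{1/2}\Big\|_{S_q}+\Big\|\Big(\sum T_iT_i^*\Big)^{1/2}\Big\|_{S_q}.$$
Apply it to convolution by $\kappa$, restricted to functions supported in a fixed ball. Since $\kappa$ has bounded support, the norm of this restriction is comparable to $\|\kappa\|_{(2)}$. Its expected squared Hilbert–Schmidt norm is at most $R^C$. Taking $q$ large gives $\mathbb E\|\kappa\|_{(2)}\lessapprox c^{1/2}$.

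Each fixed Schwartz seminorm of $f_0$ is bounded by a power of $L$. So (4.1) yields
$$\mathbb E\|\varphi*\kappa*\varphi\|_1\lessapprox R^{a_0/2}c^{1/2}.\tag{4.7}$$

**Step 4: test functions.** Fix $x\in A'_e$. Define
$$\mathsf g_x(t)=\exp\Big({\sum}'t_iU_{j_i}\Big)\,x\,\exp\Big({\sum}''t_iU_{j_i}\Big).$$
The first sum runs over the indices with $W_i=\mathrm{Ad}_{x^{-1}}U_{j_i}$, and the second over the remaining indices, for which $W_i=U_{j_i}$. For a function $h$ on $\mathbb R^n$, put
$$\Psi[h]=\varphi*\varphi*(\mathsf g_x)_*(h\,dt)*\varphi*\varphi .$$

The Jacobian of $\mathsf g_x$ is comparable to $V(x)$ for $|t|\le1/\ell$. Its multiplicity there is bounded by (S2). Thus, for $h$ supported in that ball,
$$\|\Psi[h]\|_2\lesssim V(x)^{-1/2}\|h\|_2.\tag{4.8}$$

The function $\Psi[f_0]$ is nonnegative and has integral one. It is supported in the set of products $u'xu$ with $|D_Ru|,|D_Ru'|\lesssim\ell^{-2}$. By (S2) and the maximality of $V(x)$, this set has measure $\lesssim\ell^{-2n}V(x)$. Hence
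$$\|\Psi[f_0]\|_2\gtrsim\ell^nV(x)^{-1/2}.\tag{4.9}$$

Let $\mathcal O$ be the set of real $w$, $|w|\le1/\epsilon_0$, at distance at least $\epsilon_1$ from all the sets
$$M_x^{-1}S^c\quad\text{and}\quad M_x^{-1}(x^{-1}\cdot S^c),\qquad S\in\{S_e\}\cup\{S_j:x\in A_j^+\}.$$
None of these $S$ absorbs $x$. By Lemma 2.2(b), $\mathcal O$ omits measure at most $2(J+1)\epsilon_0$ from the ball $|w|\le1/\epsilon_0$.

Take $f_*\in C_c^\infty(\{|t|<1\})$ equal to one near zero, and put
$$f_1(t)=(2\pi)^{-n}\ell^{2n}f_*(\ell t)\int_{\mathcal O}\widehat f(w)e^{i\ell^2w\cdot t}\,dw .$$
Then $\|f_0-f_1\|_2\lesssim\ell^n\|\widehat f\|_{L^2(\mathbb R^n\setminus\mathcal O)}$. If $\epsilon_0$ is small enough, (4.8) and (4.9) give
$$\|\Psi[f_0-f_1]\|_2\le\tfrac14\|\Psi[f_0]\|_2.\tag{4.10}$$

**Step 5: $\mathcal W\Psi[f_1]$ is negligible outside $\mathcal Q$.** Fix $w\in\mathcal O$. Apply Lemma 3.2 to $\Psi[f_*(\ell t)e^{i\ell^2w\cdot t}]$, using $\ell t$ and the rescaled variables of the two factors $\varphi*\varphi$.

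If the value at $(\zeta',y,\zeta)$ is not negligible, we obtain a complex $g=u'xu$ with $|D_Ru|,|D_Ru'|\lesssim1/\ell$, and a complex $\xi$. Put $\xi_0=u\cdot\xi$. The conditions on the $t$-derivatives read
$$\tau_x\xi_0+O(\ell^{-1}|\tau_x\xi_0|)=\ell^2w+O(\ell L^2).$$
Consequently $|M_x^{-1}\xi_0-w|\lesssim1/L$, and $\xi_0$ is a link from $\zeta$ to $\zeta'$ over $x$. For large $R$, neither $\xi_0$ nor $x\cdot\xi_0$ belongs to any of the sets $S^c$ listed in Step 4.

Consider the map $\Lambda$ of this pair. By Lemmas 2.2(a) and 3.4(b), each of the following events occupies a proportion less than $\epsilon_0$ of $\mathcal P$:
$$\{\Lambda_1\in S_e\},\qquad\{\Lambda_0\in A_j,\ \Lambda_1\in S_j\},\qquad\{\Lambda_0\in A_j,\ \Lambda_2\in S_j\}.$$
For instance, a proportion at least $\epsilon_0$ for the second event would force both $x\in A_j^+$ and $\xi_0\in S_j^c$.

So $\Lambda$ maps at least half of $\mathcal P$ into $\Omega'$. The same argument applies to the reversed link, and therefore the pair is good. Finally, $y=h'gh^{-1}$ satisfies $|y_0^{-1}y|_\zeta\le L^C$, by Lemmas 3.4(b) and 3.1(d). Thus $(\zeta',y,\zeta)\in\mathcal Q$.

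**Step 6: conclusion.** Since $\mathcal W$ is an isometry, Step 5, (4.9) and (4.10) give
$$\|\mathcal W\Psi[f_0]\|_{L^2(\mathcal Q)}\gtrsim V(x)^{-1/2}\ge e^{1/2}.$$
The first and second moments of a Gaussian are comparable. So (4.6) implies
$$e^{1/2}\lesssim\mathbb E|\langle k,\Psi[f_0]\rangle|\le\mathbb E\int|\varphi*\kappa*\varphi(\mathsf g_x(t))|\,f_0(t)\,dt .$$

Integrate over $x\in A'_e$. There are at most $\binom{2n}n$ choices of the vectors $W_i$. For each choice and each $t$, the map $x\mapsto\mathsf g_x(t)$ is a two-sided translation. Hence
$$e^{1/2}|A'_e|\lesssim\mathbb E\|\varphi*\kappa*\varphi\|_1 .$$
Together with (4.7), this proves (4.5). $\square$

### 4.4. Proof of Theorem 1.2

Propositions 4.2 and 4.3 give
$$\max(Q_*,2\gamma(1))\le\min(Q_*,2\gamma(1)),$$
so $2\gamma(1)=Q_*$. Parts (a) and (c) now follow from Proposition 4.1 and (4.2).

For (b), use (4.2) to choose $p_0\in(1,2)$ with $m<(1-\rho)\gamma(p_0)$. Proposition 4.1 provides a left-invariant operator in the class that is unbounded on $L^{p_0}$. Passing to its real or imaginary part, we may assume it is self-adjoint. It is bounded on $L^2$ because $m\ge0$.

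By interpolation and duality, it is unbounded on $L^p$ for $p\le p_0$ and for $p\ge p_0'$. Interpolation with $L^2$ also rules out an $H^1$-$L^1$ or an $L^\infty$-$BMO$ bound [FS]. $\square$

## 5. Examples and a further application

### 5.1. Proof of Theorem 1.3

After a dilation, $\Gamma_R$ is described by $|x_j|\lesssim R^{\nu_j}$ and $|\xi|,|x\cdot\xi|\lesssim1$. The implicit constants do not affect $Q_*$. For upper bounds we use (4.3) with $O(\log^2R)$ pairs, which need not be symmetric. For lower bounds we apply (1.1) to $\Omega\cup\iota\Omega$. In each example the fibres of $\iota\Omega$ obey the same bounds as those of $\Omega$.

**(a) Filiform groups.** The nonzero brackets are $[X,Y_j]=Y_{j+1}$ for $1\le j<s$. The weight of $X$ is $1$, and that of $Y_j$ is $j$. Write $x^{-1}=\exp(\sum b_jY_j)\exp(aX)$ and $\eta_j=\xi(Y_j)$. For bounded $\xi$, the constraints are
$$\sum_{j<s}b_j\eta_{j+1}=O(1),\qquad\sum_{i\ge1}\frac{a^i}{i!}\eta_{j+i}=O(1)\quad(1\le j<s).$$

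Put $\alpha=1+|a|$ and $\beta=1+R^{2-s}|b_{s-1}-ab_{s-2}/2|$. The second group of constraints gives $\eta_s=O(1/\alpha)$ and $\eta_{s-1}=-a\eta_s/2+O(1/\alpha)$. Substituting into the first gives $|\eta_s|\lesssim1/(\alpha\beta)$. A dyadic range of $(\alpha,\beta)$ corresponds to a set of $x$ of measure $\lesssim R^{Q-2}\alpha\beta$. Hence $Q_*\le Q-2$.

For the converse, let $\Omega$ be defined by $|a|\le1$, $|b_{s-2}|\approx R^{s-2}$ and $|\eta_s|\approx1$. The first constraint confines $b_{s-1}$ to an interval of length comparable to $1$. So
$$|\Omega|\approx R^{Q-s},\qquad|\Omega^\xi|\lesssim R^{Q-s},\qquad|\Omega_x|\lesssim R^{2-s}.$$
Thus $Q_*\ge Q-2$.

**(b) Free groups of step three.** Subscripts now denote the layers $\mathfrak v_1,\mathfrak v_2,\mathfrak v_3$. Put $r_2=\dim\mathfrak v_2=r(r-1)/2$. In a free Lie algebra, nonzero elements of $\mathfrak v_1$ and $\mathfrak v_2$ have nonzero bracket.

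On $\Gamma_R$ we have $\xi_3([x_1,\cdot])=O(1)$ on $\mathfrak v_2$. If $1+|x_1|\approx t$, cover the directions of $x_1$ by $O(t^{r-1})$ caps of radius $1/t$. This confines $\xi$ to a set of measure $\lesssim t^{r-1-r_2}$. The corresponding cost is $\lesssim R^{Q-r}t^{2r-1-r_2}\lesssim R^{Q-r}$, since $r\ge5$.

For the converse, take $|x_1|\le1$ and $|x_2|\approx R^2$. Restrict $\xi_3$ to a small ball on which the map $x_2\mapsto\xi_3([x_2,\cdot])\in\mathfrak v_1^*$ is uniformly surjective. Such a ball exists, because surjectivity fails in codimension at least $r_2-r+1>0$. The only remaining constraint is $\xi_3([x_2,\cdot])=O(1)$. Hence
$$|\Omega|\approx R^{Q-3r},\qquad|\Omega^\xi|\lesssim R^{Q-3r},\qquad|\Omega_x|\lesssim R^{-2r},$$
and $Q_*\ge Q-r$.

**(c) The free group of step two on four generators.** Write $x=(x_1,x_2)\in\mathbb R^4\times\mathbb R^6$. Regard the central frequency $\mu$ as a skew $4\times4$ matrix. The constraint is $|\mu x_1|\lesssim1$.

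If $1+|x_1|\approx t$, the Pfaffian satisfies $|\mathrm{Pf}\,\mu|\lesssim1/t$. This gives cost $\lesssim t^4R^{12}t^{-1}\lesssim R^{15}$. For $\Omega$ defined by $|x_1|\approx R$ and $|\mu|\approx1$, we have
$$|\Omega|\approx R^{13},\qquad|\Omega_x|\lesssim R^{-3},\qquad|\Omega^\xi|\lesssim R^{14}.$$
Hence $Q_*=15$. By Theorem 1.2(c) and convexity, it remains to prove $\gamma(3/2)\le13/6$.

In the dilated coordinates let $\kappa=\phi'*k*\phi$, with $\|k\|_{(2)}\le1$ and $\phi,\phi'$ truncated. Split $\kappa$ by smooth cutoffs in $x_1$ into pieces $\kappa_t$ supported where $1+|x_1|\approx t$. Each piece is supported in an approximate subgroup of measure $\lesssim t^4R^{12}$. Localising to translates of this set and using Hölder's inequality, we get
$$\|\kappa_t\|_{(3/2)}\lesssim(t^4R^{12})^{1/6}\,\|f\mapsto f*\kappa_t\|_{L^{3/2}\to L^2}.$$

All mixed left and right derivatives of $\kappa$ are bounded in $L^2$. After Fourier transformation in $x_2$, the differences between left and right first-layer derivatives become multiplication by the components of $\mu x_1$. So, up to a negligible error, we may insert in $\kappa_t$ the central multiplier
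$$b(\mu)=\chi(|\mu|/L)\,\chi(t\,\mathrm{Pf}\,\mu/L^3),$$
where $\chi$ is now a cutoff equal to one near zero.

The Pfaffian is a nondegenerate quadratic form on $\mathbb R^6$. The dispersive estimate and interpolation therefore give
$$\|e^{is\,\mathrm{Pf}(D)}\chi(|D|/L)^2\|_{L^{3/2}\to L^3}\lessapprox(1+|s|)^{-1}.$$
Writing $\chi^2(t\,\mathrm{Pf}/L^3)$ as a Fourier integral in $s$, we deduce $\|b(D)\|_{L^{3/2}\to L^2}\lessapprox t^{-1/2}$. This is the Stein–Tomas argument.

Next expand the cutoff in $x_1$ into characters of $G$. These preserve $\|\cdot\|_{(2)}$ and the modulus of $\phi'$. Also, convolution with $|\phi'|$ maps $L^{3/2}(G)$ to $L^2_{x_1}L^{3/2}_{x_2}$. It follows that
$$\|\kappa_t\|_{(3/2)}\lessapprox t^{2/3}R^2t^{-1/2}\lesssim R^{13/6}.$$
Summing over dyadic $t$ completes the proof. $\square$

### 5.2. Fourier integral operators

Lemmas 2.1 and 2.2 also apply to a related Euclidean problem. Seeger, Sogge and Stein [SSS] proved the estimate below, including its borderline case for $1<p<\infty$, under a smooth factorisation condition. That condition can fail; see [Ru]. Away from the borderline it is not needed.

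**Theorem 5.1.** *Let $A$ be a Fourier integral operator on $\mathbb R^n$ of order $-m$ and type $(1,0)$, with compactly supported kernel. Suppose its canonical relation is a local canonical graph whose projection to $\mathbb R^n\times\mathbb R^n$ has rank at most $n+k$. If $m>k|1/p-1/2|$, then $A$ is bounded on $L^p$.*

*Proof.* Operators of order zero are bounded on $L^2$, and the hypothesis is invariant under taking adjoints. By analytic interpolation it suffices to treat $p=\infty$.

In suitable local coordinates the phase is $\Phi(x,\xi)-y\cdot\xi$, with $\mathrm{rank}\,\Phi''_{\xi\xi}\le k$. After a dyadic decomposition, we must show that the Fourier transform of $e^{iR\Phi(x,\cdot)}f$ has $L^1$ norm $\lessapprox R^{k/2}$, for amplitudes $f$ in a bounded set of test functions.

Split $f$ into $O(L^n)$ pieces on balls of radius $1/L$, and rescale each to the unit ball. Replace the phase by a Taylor polynomial $P$ of degree depending on $\epsilon$, so that all derivatives of the remainder are $O(R^{-n})$. Absorb the remainder into the amplitude. All minors of $P''$ are then $O(R^k)$ on any fixed real ball. By (S2), the set
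$$Z=\{\nabla P(t)+\eta:\ |t|\le6,\ |\eta|\le2L\}$$
has measure $\lessapprox R^k$.

By Lemma 2.1, the Fourier transform is negligible except at real points $\nabla P(z)+\eta$ with $z,\eta$ complex, $|z|\le3$ and $|\eta|\le L$. By Lemma 2.2(a), these points lie in $Z^+$. Frequencies larger than a constant times $R$ are handled by ordinary integration by parts. The Cauchy–Schwarz inequality and Plancherel's theorem now give the bound $|Z^+|^{1/2}\lessapprox R^{k/2}$. $\square$
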